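\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\simplex}{\overline{\Delta}^m}
\newcommand{\norm}[1]{\|#1\|_\infty}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\mathbf p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[Uniform query tails: a short proof]{Uniform query tails of dice enterprises: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

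\begin{document}
\begin{abstract}
Let $f$ be a continuous function from the closed probability simplex to
$(0,1)$. Taylor recently showed that rolls of a die with unknown law
$\bp$ can be turned into an $f(\bp)$-coin, with a uniform tail
$O(n^{-q})$ for the number of rolls, exactly when polynomials of degree
$k$ approximate $f$ to within $O(k^{-2q})$. The original proof rests on
four specialized estimates from weighted approximation theory. We give
a short proof of the full theorem that needs none of them. One direction
follows from Bernstein's inequality on a circle and the variance of a
binomial. The other follows from Cauchy's estimate, after positive
polynomials are extended from the simplex to a cube by an explicit
formula. The same argument covers several dice.
\end{abstract}
\maketitle

\section{Introduction and main results}

Suppose we may roll a die whose law $\bp$ is unknown, and must produce a
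bit that equals $1$ with probability exactly $f(\bp)$. A procedure that
does this is a \emph{dice enterprise}, or a \emph{Bernoulli factory} if
the die has two faces. Taylor~\cite{taylor} found the power-law tails
that the number of rolls can have, uniformly in $\bp$: the tail exponent
$q$ corresponds to the polynomial approximation exponent $2q$. This note
gives a simpler, self-contained proof of that result. Beyond basic
Fourier and complex analysis, the only theorem we quote is Bernstein's
inequality for trigonometric polynomials in one variable.

\subsection*{Setting}
Fix $m\geq0$ and put $d=m+1$. The laws of a $d$-sided die form the
simplex
\[
\simplex=\Bigl\{\bp\in[0,1]^d:\sum_i p_i=1\Bigr\}.
\]
For a function $h$ on a compact set $S\subset\R^d$, let $E_k^S(h)$ be
the uniform distance on $S$ from $h$ to the real polynomials of total
degree at most $k$. We omit $S$ when it is the simplex, and write
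$\norm h$ for the supremum of $|h|$ over the simplex.

An \emph{enterprise} for $f:\simplex\to[0,1]$ has access to independent
rolls of the die and independent fair bits. Under every $\bp\in\simplex$
it must stop almost surely and return $Y\in\{0,1\}$ with
$\PP_\bp(Y=1)=f(\bp)$. We write $N$ for the number of rolls it makes.
Fair bits are free, and computability is not required. The enterprise is
\emph{oblivious} if $N$ is drawn from fair bits before the first roll.

\emph{Conventions.} Constants in $O(\cdot)$ and $\lesssim$ may depend on
$f$, $q$, the sizes of the dice and a given enterprise, but not on $\bp$
or on the running indices $j,k,n$. The symbols $|\cdot|_1$ and
$|\cdot|_2$ denote the $\ell^1$ and Euclidean norms. Squares and square
roots of vectors are taken coordinatewise, and
$\bp^\ba=\prod_ip_i^{a_i}$ with $0^0=1$.

\begin{theorem}[Tail characterization; {\cite[Theorem 1.1]{taylor}}]\label{main}
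For $q>0$ and continuous $f:\simplex\to(0,1)$, these two conditions are
equivalent:
\begin{enumerate}
\item[(i)] $f$ has an enterprise with
$\sup_{\bp\in\simplex}\PP_\bp(N>n)=O((1+n)^{-q})$ for $n\geq0$;
\item[(ii)] $E_k(f)=O(k^{-2q})$ for $k\geq1$.
\end{enumerate}
Under either condition the enterprise in (i) can be taken oblivious, and
if $q>1$ it satisfies $\sup_\bp\E_\bp N<\infty$.
\end{theorem}

As in \cite{taylor}, we prove (i)$\Rightarrow$(ii) for all
$[0,1]$-valued $f$, with no continuity assumption.

\subsection*{Several dice}
Given $\ell$ dice, the parameter ranges over
$K=\overline\Delta^{m_1}\times\dots\times\overline\Delta^{m_\ell}$. An
enterprise may now decide adaptively which die to roll next, and $N$
counts the rolls of all the dice. It is oblivious if the whole schedule
of rolls is drawn from fair bits at the start.

\begin{theorem}[Several dice; {\cite[Theorem 1.2]{taylor}}]\label{multi}
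For $q>0$, a continuous $f:K\to(0,1)$ has an enterprise with
$\sup_{\bp\in K}\PP_\bp(N>n)=O((1+n)^{-q})$ if and only if
$E_k^K(f)=O(k^{-2q})$. In that case the enterprise can be taken
oblivious, with a schedule made of complete rounds $1,\ldots,\ell$, and
if $q>1$ it satisfies $\sup_{\bp\in K}\E_\bp N<\infty$.
\end{theorem}

\subsection*{Relation to earlier work}
For a coin, the existence of factories was settled by Keane and
O'Brien~\cite{keane}, exponential tails were tied to analyticity by Nacu
and Peres~\cite{nacu}, and bias-dependent power tails were tied to
H\"older classes by Holtz, Nazarov, and Peres~\cite{holtz}. The term
``dice enterprise'' comes from Morina, \L atuszy\'nski, Nayar, and
Wendland~\cite{morina}.

The only earlier proof of Theorem~\ref{main} that we know is
Taylor's. We keep its outer plan: split $f$ into dyadic pieces, and
match degree $2^j$ with about $4^j$ rolls. The difficulty lies in two
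estimates that relate these scales, Lemmas~3.1 and~4.2 of
\cite{taylor}. There they are deduced from three results on the simplex
quoted from Ditzian and Zhou~\cite{ditzian} (a Voronovskaya-type
estimate, a weighted Bernstein inequality, and a weighted Jackson
theorem), together with Lorentz's inequality for polynomials with
positive coefficients~\cite{lorentz}.

Our contribution is a direct proof of what is needed from each estimate.
Lemma~\ref{estimator} replaces the first by a Lipschitz bound in the
variable $\sqrt\bp$. It gives relative error $O(k/\sqrt n)$ where
\cite{taylor} gives $O(k^2/n)$, but only the common threshold
$n\asymp k^2$ matters. Lemma~\ref{positive} obtains the second from the
substitution $\bx\mapsto e^{1-\sum_ix_i}\bx$, which moves the problem to
a cube, where ordinary convolution works. No weighted derivatives or
$K$-functionals appear. We also dispense with the separate baseline and
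mixing lemma of \cite[\S3]{taylor}, and with the joint-die reduction of
\cite[\S5]{taylor}.

Several ingredients are known. The Lipschitz bound \eqref{lipschitz}
belongs to the study of the Dubiner and Baran distances; see Bos,
Levenberg, and Waldron~\cite{bos}. The lift to the sphere behind it also
appears in \cite[\S6]{taylor}, where it serves to restate the theorem.
Using positivity of coefficients to control a polynomial at complex
points is the method of Nacu and Peres~\cite[\S5]{nacu}.
Lemma~\ref{cube} is a standard Jackson-type argument with a smooth
de la Vall\'ee Poussin kernel, which we prove for completeness. Finally,
the doubling of the exponent in Section~\ref{necessity} parallels
Stein's observation~\cite{stein} that Lipschitz holomorphic functions
are twice as smooth in complex-tangential directions; we do not use that
result.

\subsection*{Outline}
Section~\ref{model} records what we need from the model.
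Sections~\ref{sufficiency} and~\ref{necessity} prove the two directions
of Theorem~\ref{main}, and Section~\ref{several} treats several dice.

\section{The model and its leaf expansion}\label{model}

An enterprise is a decision tree that does not depend on $\bp$. Each
internal vertex reads a roll or a fair bit, and each leaf lies at finite
depth and carries an output. Such a tree can sample from any prescribed
countable distribution without rolling: it reads binary digits of a
uniform number in $[0,1]$ until the number is located among the
cumulative probabilities, which almost surely takes finitely many steps.

If the path to a leaf reads $c$ fair bits and sees face $i$ exactly
$a_i$ times, then the leaf is reached with probability $2^{-c}\bp^\ba$,
and $N=|\ba|_1$ there. Let $w_\ba\geq0$ be the sum of $2^{-c}$ over the
leaves with output $1$ and count vector $\ba$. It is finite, since
$w_\ba\bp^\ba\leq1$ for a $\bp$ with positive coordinates. For every set
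$I$ of nonnegative integers,
\begin{equation}\label{leaves}
\PP_\bp(Y=1,\ N\in I)=\sum_{|\ba|_1\in I}w_\ba\,\bp^\ba
\qquad(\bp\in\simplex).
\end{equation}

\section{From approximants to an oblivious enterprise}\label{sufficiency}

Let $\hat\bp$ be the empirical distribution of $n$ rolls. In the
variable $\sqrt\bp$, a polynomial of degree $k$ varies on the scale
$1/k$, while the sampling error has size $1/\sqrt n$, even at the
boundary. So $O(k^2)$ rolls should suffice to estimate the polynomial.
To make this precise we use \emph{Bernstein's inequality}
\cite[Chapter~4, \S1]{devore}: a real trigonometric polynomial $T$ of
degree at most $k$ satisfies $\sup_\R|T'|\leq k\sup_\R|T|$.

\begin{lemma}[Bounded unbiased estimators]\label{estimator}
Let $P$ be a real polynomial of degree at most $k$, where $k\geq1$. If
$0<\eta<1$ and $n\geq\pi^2dk^2/\eta^2$, then there is a real polynomial
$Q$ such that
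\[
\E_\bp Q(\hat\bp)=P(\bp)\quad\text{for all }\bp\in\simplex,
\qquad\text{and}\qquad
\norm Q\leq\frac{\norm P}{1-\eta}.
\]
\end{lemma}

\begin{proof}
Write $(x)_a=x(x-1)\cdots(x-a+1)$. The factorial moments of the
multinomial distribution are
\begin{equation}\label{factorial}
\E_\bp\prod_i(n\hat p_i)_{a_i}=(n)_{|\ba|_1}\,\bp^\ba .
\end{equation}
Since $n\geq k$, applying this to each monomial of $P$ gives a $Q$ of
degree at most $k$ with $\E_\bp Q(\hat\bp)=P(\bp)$. It remains to bound
$Q$.

Given $\bp,\bp'\in\simplex$, the unit vectors $\bu=\sqrt\bp$ and
$\bv=\sqrt{\bp'}$ are joined by an arc of a great circle, of length
$\alpha\leq\frac\pi2|\bu-\bv|_2$. On that circle, the function
$\mathbf w\mapsto Q(\mathbf w^2)$ is a trigonometric polynomial of
degree at most $2k$ in arc length. It is bounded by $\norm Q$, because
$\mathbf w^2\in\simplex$ for every unit vector $\mathbf w$. Bernstein's
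inequality gives
\begin{equation}\label{lipschitz}
|Q(\bp')-Q(\bp)|\leq2k\alpha\norm Q
\leq\pi k\norm Q\,\bigl|\sqrt{\bp'}-\sqrt\bp\bigr|_2 .
\end{equation}
Almost surely $\hat p_i=0$ whenever $p_i=0$, so
\begin{equation}\label{hellinger}
\E_\bp\bigl|\sqrt{\hat\bp}-\sqrt\bp\bigr|_2^2
\leq\sum_{i:\,p_i>0}\frac{\E_\bp(\hat p_i-p_i)^2}{p_i}
=\sum_{i:\,p_i>0}\frac{1-p_i}{n}\leq\frac dn .
\end{equation}
By \eqref{lipschitz}, \eqref{hellinger} and the Cauchy--Schwarz
inequality,
\[
|P(\bp)-Q(\bp)|\leq\E_\bp|Q(\hat\bp)-Q(\bp)|
\leq\pi k\sqrt{d/n}\,\norm Q\leq\eta\norm Q .
\]
Hence $\norm Q\leq\norm P+\eta\norm Q$.
\end{proof}

We now expand $2f-1$ in a series of polynomials and estimate one
randomly chosen term.

\begin{proposition}[Sufficiency]\label{suff}
If $f:\simplex\to(0,1)$ is continuous and $E_k(f)=O(k^{-2q})$ with
$q>0$, then $f$ has an oblivious enterprise with
$\sup_\bp\PP_\bp(N>n)=O((1+n)^{-q})$.
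\end{proposition}

\begin{proof}
\emph{The series.} Put $g=2f-1$, so that $\norm g<1$ by compactness.
Choose polynomials $R_j$ of degree at most $2^j$ with
$\norm{g-R_j}\lesssim4^{-qj}$. For an integer $J\geq0$, set $P_J=R_J$
and $P_j=R_j-R_{j-1}$ for $j>J$. Then
\[
g=\sum_{j\geq J}P_j,
\qquad
\sum_{j\geq J}\norm{P_j}\leq\norm g+C4^{-qJ},
\]
with $C$ independent of $J$. Fix $J$ and $\eta\in(0,1)$ so that the last
bound is at most $1-\eta$, and fix an integer $L\geq\pi^2d/\eta^2$.
Lemma~\ref{estimator} provides an unbiased estimator $Q_j$ of $P_j$ from
$L4^j$ rolls, and the numbers $\lambda_j=\norm{Q_j}$ satisfy
\[
\sum_{j\geq J}\lambda_j\leq1,\qquad\lambda_j\lesssim4^{-qj}.
\]

\emph{The enterprise.} Select $j\geq J$ with probability $\lambda_j$,
roll the die $L4^j$ times, and output $1$ with probability
$\frac12\bigl(1+Q_j(\hat\bp)/\lambda_j\bigr)$. With the leftover
probability $1-\sum_j\lambda_j$, make no rolls and output a fair bit.
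This procedure is oblivious, and
\[
\E_\bp(2Y-1)=\sum_{j\geq J}\E_\bp Q_j(\hat\bp)
=\sum_{j\geq J}P_j(\bp)=2f(\bp)-1 .
\]
For $n\geq1$, its tail is
$\PP_\bp(N>n)=\sum_{j\geq J:\,L4^j>n}\lambda_j\lesssim n^{-q}$.
\end{proof}

\section{From a query tail to approximants}\label{necessity}

By \eqref{leaves}, the runs with at most $n$ rolls contribute to $f$ a
polynomial of degree at most $n$ with nonnegative coefficients. We show
that such a polynomial stays bounded when cosine coordinates are moved a
distance $n^{-1/2}$ into the complex domain. It can then be approximated
at degree of order $\sqrt n$.

\subsection{Approximation on the cube}
For $\theta\in\mathbb C^d$, define $\bx(\theta)\in\mathbb C^d$ by
\[
x_i(\theta)=\cos^2(\theta_i/2)=\tfrac12(1+\cos\theta_i).
\]
This map sends $\R^d$ onto $[0,1]^d$.

\begin{lemma}[Jackson estimate for a strip]\label{cube}
Let $F$ be entire on $\mathbb C^d$ and real on $\R^d$, and let
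$\delta>0$. Suppose that $|F(\bx(\theta))|\leq M$ whenever
$|\im\theta|_2\leq\delta$. Then, for all integers $r,k\geq1$,
\[
E_k^{[0,1]^d}(F)\leq C_{d,r}\,M(k\delta)^{-r},
\]
where $C_{d,r}$ depends only on $d$ and $r$.
\end{lemma}

\begin{proof}
Fix a smooth real radial function $\chi$ on $\R^d$ that equals $1$ near
the origin and vanishes where $|\xi|_1>1$. Let $\psi$ be the real radial
Schwartz function with
$\int\psi(\by)e^{\mathrm i\xi\cdot\by}\,d\by=\chi(\xi)$. Differentiating
at $\xi=0$ shows that $\psi$ has integral $1$ and integrates every
nonconstant monomial to $0$. Put
\[
G(\theta)=F(\bx(\theta)),\qquad
V(\theta)=\int_{\R^d}G(\theta+\by/k)\,\psi(\by)\,d\by
\quad(\theta\in\R^d).
\]

Like $G$, the function $V$ is real, $2\pi$-periodic and even in each
coordinate. Its Fourier coefficients are $\chi(\nu/k)\widehat G(\nu)$,
so it is a real linear combination of the products
$\prod_i\cos(\nu_i\theta_i)$ with $|\nu|_1\leq k$. Since
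$\cos(\nu_i\theta_i)$ is a polynomial of degree $|\nu_i|$ in
$x_i(\theta)$, it follows that $V(\theta)$ is a real polynomial of total
degree at most $k$ in $\bx(\theta)$.

To bound $V-G$, fix real $\theta$ and $\by\neq0$. The entire function
$s\mapsto G(\theta+s\by/k)$ is bounded by $M$ for
$|\im s|\leq\rho:=k\delta/|\by|_2$. By Cauchy's estimate, its $r$th
derivative is at most $r!M\rho^{-r}$ in modulus on the real axis. Hence
$G(\theta+\by/k)$ differs from its Taylor polynomial in $\by$ of degree
$r-1$ by at most $M\rho^{-r}$. That polynomial integrates against $\psi$
to its constant term $G(\theta)$, so
\[
|V(\theta)-G(\theta)|
\leq M(k\delta)^{-r}\int_{\R^d}|\by|_2^r\,|\psi(\by)|\,d\by .
\qedhere
\]
\end{proof}

\subsection{Extending positive polynomials}
A polynomial of degree $n$ that is bounded on the simplex can be
exponentially large on the cube. When its coefficients are nonnegative,
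a rescaling of the argument removes this growth.

\begin{lemma}[Degree reduction]\label{positive}
Let $P$ be a polynomial in $d$ variables with nonnegative coefficients
and degree at most $n$, where $n\geq1$. Then, for all integers
$r,k\geq1$,
\[
E_k(P)\leq e\,C_{d,r}\,\norm P\,\bigl(\sqrt n/k\bigr)^r .
\]
\end{lemma}

\begin{proof}
The entire function
\[
F(\bx)=P(\bz),\qquad\text{where }\bz=e^{1-\sum_ix_i}\,\bx,
\]
is real on $\R^d$ and agrees with $P$ on $\simplex\subset[0,1]^d$. By
Lemma~\ref{cube}, it suffices to show that $|F(\bx)|\leq e\norm P$ when
$\bx=\bx(\theta)$ and $\mathbf t=\im\theta$ satisfies
$|\mathbf t|_2\leq n^{-1/2}$.

Every complex number $\zeta$ satisfies
$|\zeta^2|-\re(\zeta^2)=2(\im\zeta)^2$. Taking $\zeta=\cos(\theta_i/2)$
and using $|t_i|\leq1$, we get
\[
|x_i|-\re x_i\leq2\sinh^2(t_i/2)=\cosh t_i-1\leq t_i^2 .
\]
The inequality $s\leq e^{s-1}$, with $s=|\bx|_1$, now gives
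\begin{equation}\label{key}
|\bz|_1=|\bx|_1\,e^{1-\sum_i\re x_i}
\leq\exp\sum_i\bigl(|x_i|-\re x_i\bigr)
\leq e^{|\mathbf t|_2^2}\leq e^{1/n}.
\end{equation}
So there is a $\bp\in\simplex$ with $|z_i|\leq e^{1/n}p_i$ for every
$i$. Because $P$ has nonnegative coefficients and degree at most $n$,
\[
|P(\bz)|\leq P(e^{1/n}\bp)\leq e\,P(\bp)\leq e\norm P .
\qedhere
\]
\end{proof}

The exponent in \eqref{key} is quadratic in $\mathbf t$. This is why the
strip has width $n^{-1/2}$ rather than $n^{-1}$, and why $q$ is doubled.

\subsection{Summing over scales}
The last step is the dyadic summation of \cite[Proposition~4.3]{taylor}.

\begin{proposition}[Necessity]\label{nec}
If $f:\simplex\to[0,1]$ has an enterprise with
$\sup_\bp\PP_\bp(N>n)=O((1+n)^{-q})$, where $q>0$, then
$E_k(f)=O(k^{-2q})$. In particular, $f$ is continuous.
\end{proposition}

\begin{proof}
Let $\Pi_j$ be the polynomial on the right of \eqref{leaves}, with
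$I=\{0,1\}$ for $j=0$ and $I=\{n:4^{j-1}<n\leq4^j\}$ for $j\geq1$. It
has nonnegative coefficients and degree at most $4^j$. Almost sure
termination gives $f=\sum_j\Pi_j$ on $\simplex$, and the tail bound
gives $\norm{\Pi_j}\lesssim4^{-qj}$. Applying Lemma~\ref{positive} with
a fixed integer $r>2q$, we obtain
\[
E_k(f)\leq\sum_{2^j\leq k}E_k(\Pi_j)+\sum_{2^j>k}\norm{\Pi_j}
\lesssim k^{-r}\sum_{2^j\leq k}2^{(r-2q)j}+\sum_{2^j>k}2^{-2qj}
\lesssim k^{-2q}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{suff} and~\ref{nec} give the equivalence and the
oblivious enterprise. For $q>1$, the series
$\E_\bp N=\sum_{n\geq0}\PP_\bp(N>n)$ is bounded uniformly in $\bp$.
\end{proof}

\section{Several input dice}\label{several}

Both lemmas about the simplex can be applied one die at a time. In this
section $d=\sum_i(m_i+1)$, so that $K\subset[0,1]^d$. We split each
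vector in $\mathbb C^d$ into $\ell$ blocks, one per die, and take norms
and approximation errors on $K$.

\begin{proof}[Proof of Theorem~\ref{multi}]
\emph{Sufficiency.} Roll each die $n$ times, and let $\hat\bp\in K$ list
the empirical distributions. By independence, the identities
\eqref{factorial} for the separate dice multiply. So a polynomial $P$ of
degree at most $k\leq n$ again has an unbiased estimator $Q(\hat\bp)$ of
degree at most $k$. Pass from $\bp$ to $\hat\bp$ by changing one block
at a time. Each step is bounded by \eqref{lipschitz}, with the other
blocks held fixed, and then \eqref{hellinger} gives
\[
\E_\bp|Q(\hat\bp)-Q(\bp)|\leq\ell\pi k\sqrt{d/n}\,\norm Q .
\]
Thus Lemma~\ref{estimator} holds on $K$ for
$n\geq\ell^2\pi^2dk^2/\eta^2$. Use the construction of
Proposition~\ref{suff} with $L\geq\ell^2\pi^2d/\eta^2$, letting branch
$j$ perform $L4^j$ rounds $1,\ldots,\ell$. That branch has probability
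$O(4^{-qj})$ and makes $\ell L4^j$ rolls. This gives the tail bound,
which is summable when $q>1$.

\emph{Necessity.} However the dice are chosen along the way, a leaf is
reached with probability $2^{-c}\bp^\ba$, where $\ba$ records how often
each die showed each face. So \eqref{leaves} holds on $K$. In the proof
of Lemma~\ref{positive}, define $\bz$ by applying
$\bx\mapsto e^{1-\sum_ix_i}\bx$ to each block separately. Then $F=P$ on
$K$, and \eqref{key} bounds the $\ell^1$ norm of each block of $\bz$ by
$e^{1/n}$. Hence some $\bp\in K$ satisfies $|z_i|\leq e^{1/n}p_i$ in all
$d$ coordinates, and $|P(\bz)|\leq e\norm P$ as before.
Lemma~\ref{positive} therefore holds on $K$, and so does the summation
in Proposition~\ref{nec}.
\end{proof}

\section*{AI disclosure}
The proofs and text of this note were produced by Claude, an AI system.

\end{document}
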